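\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\SO{\operatorname{SO}}
\def\Sym{{\rm Sym}}
\def\diag{{\rm diag}}
\def\vol{{\rm vol}}
\def\ii{{\rm i}}
\def\kk{{\sf k}}
\def\ww{{\sf w}}
\def\oo{\mathfrak{o}}
\def\pp{\mathfrak{p}}
\def\itPi{\mathit{\Pi}}
\def\itSigma{\mathit{\Sigma}}
\def\itXi{\mathit{\Xi}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Symmetric fourth $L$-values via Eisenstein series]{The near central values of symmetric fourth $L$-functions for Hilbert modular forms via Eisenstein series of weight two}
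\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\itPi$ be a non-CM cohomological cuspidal automorphic representation of $\GL_2$ over a totally real field of degree $d$. S.-Y.~Chen related the non-critical value $L(1,\itPi,\Sym^4\otimes\omega_\itPi^{-2})$ to the Petersson norm of $\itPi$ and the top degree Whittaker period of $\Sym^2\itPi$. We give a simpler proof, in which Eisenstein series of weight two replace the triple product $L$-function and both archimedean factors are elementary integrals. The proof allows weight $2$ as well, and it supplies a factor $(\sqrt{-1})^d$ that is missing from the original formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a totally real number field $\F$ of degree $d$, with adele ring $\A$, and a non-CM cohomological irreducible cuspidal automorphic representation $\itPi$ of $\GL_2(\A)$. Write $\omega_\itPi$ for its central character and $\Q(\itPi)$ for its Hecke field. At a real place $v$, the component $\itPi_v$ is the discrete series of some weight $\kappa_v\geq 2$ twisted by $|\ |^{\ww/2}$, where the integer $\ww\equiv\kappa_v \pmod 2$ does not depend on $v$. The normalized newforms $f_\itPi$ and $f_{\itPi^\vee}$ give the Petersson norm
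\[
\Vert f_\itPi\Vert=\int_{\A^\times\GL_2(\F)\backslash\GL_2(\A)}f_\itPi(g)f_{\itPi^\vee}(g\cdot\diag(-1,1)_\infty)\,dg^{\rm Tam}.
\]
The lift $\Sym^2\itPi$ of Gelbart and Jacquet \cite{GJ} is cuspidal and cohomological. Let $p^t(\Sym^2\itPi)$ be its top degree Whittaker period, normalized exactly as by Chen \cite[\S\,2.3]{Chen}; the definition is recalled in \S\,\ref{SS:twist}. Let $G(\omega_\itPi)$ be the Gauss sum. Our purpose is a short proof of the following theorem.

\begin{thm}\label{T:main}
For all weights $\kappa_v\geq2$, the number
\[
\mathcal{L}(\itPi)=\frac{L^{(\infty)}(1,\itPi,\Sym^4\otimes\omega_\itPi^{-2})}{(\sqrt{-1})^{d}\cdot\pi^{3\sum_{v\mid\infty}\kappa_v}\cdot G(\omega_\itPi)^{-3}\cdot\Vert f_\itPi\Vert\cdot p^t(\Sym^2\itPi)}
\]
satisfies $\sigma(\mathcal{L}(\itPi))=\mathcal{L}({}^\sigma\!\itPi)$ for every $\sigma\in{\rm Aut}(\C)$. Consequently $\mathcal{L}(\itPi)\in\Q(\itPi)$.
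\end{thm}

\begin{rmk}
This is the main theorem of \cite{Chen}, with two differences. First, the hypothesis $\kappa_v\geq3$ is not needed. Second, the factor $(\sqrt{-1})^d$ does not appear there. For even $d$ the two formulas are equivalent. For odd $d$ the factor is necessary: Remark \ref{R:sign} checks this directly by complex conjugation and locates the slip in \cite{Chen}. The formula of \cite{Chen} holds verbatim for all $d$ if one factor $\sqrt{-1}$ is deleted from the archimedean generator (\ref{E:Chen}) that defines $p^t$.
\end{rmk}

\begin{rmk}
As in \cite{Chen}, we compare two period relations. The use of Poincar\'e duality for one of them is due to Balasubramanyam--Raghuram \cite{BR}, who also noted the application to $\Sym^4$. Pairing a cuspidal class on $\GL_3$ with an Eisenstein class on $\GL_2$ is Mahnkopf's method \cite{Mah}. It was extended to totally real fields by Raghuram--Sachdeva \cite{RSa}, and Loeffler--Williams \cite{LW} studied its archimedean constants by comparison with symmetric squares. Archimedean factors for $\GL_3\times\GL_2$ in general weights are computed by Hirano--Ishii--Miyazaki \cite{HIM} and Hara--Namikawa \cite{HN}. The idea of inserting Euler's beta integral into the Whittaker function is Buttcane's \cite{But}. He reduces a more general form of Lemma \ref{L:norm} to an elementary double integral, evaluates it by hypergeometric identities, and remarks that a direct substitution should exist. We give one in the case we need.
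\end{rmk}

\subsection{A sketch of the proof}

From now on global $L$-functions carry no archimedean factors, and we put
\[
\omega=\omega_\itPi,\qquad \itSigma=\Sym^2\itPi\otimes\omega^{-1},\qquad L_4(z)=L(z,\itPi,\Sym^4\otimes\omega^{-2}),\qquad \kk=\sum_{v\mid\infty}\kappa_v .
\]
The cuspidal representation $\itSigma$ is self-dual with trivial central character. We attach to it periods $q^b$ and $q^t$ in bottom and top degree. Up to Galois equivariant factors, we show that
\begin{itemize}
\item $q^b$ equals $\pi^{-2\kk}L(1,\itSigma)L(0,\itSigma)$;
\item $q^tq^b$ equals $|D_\F|^{1/2}\pi^{-4\kk}L_4(1)L(1,\itSigma)$.
\end{itemize}
The theorem follows by division, because $L(0,\itSigma)$ is essentially the Petersson norm.

The first simplification is global. In \cite{Chen} the bottom period is extracted from $L(z,\itPi\times\itPi\times\itPi)$. This requires the algebraicity theorems of Garrett--Harris \cite{GH}, Raghuram \cite{Rag} and Raghuram--Tanabe \cite{RT}, together with a relation among the Whittaker periods of $\itPi$. We use none of these. Pairing the bottom class with an Eisenstein series of weight two gives $L(1,\itSigma\otimes\chi_1)L(0,\itSigma\otimes\chi_2)$ for distinct characters $\chi_1,\chi_2$ of order at most two. These values never vanish, and the twists cancel when three such products are compared.

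The second simplification is archimedean. We write both cohomology classes as determinants on the cone $\xi_1^2+\xi_2^2+\xi_3^2=0$, and the Whittaker function as an integral over an arc of this cone. The two archimedean factors then reduce to integrals of positive elementary functions. Neither Barnes' lemmas nor the non-vanishing theorems of \cite{KS,Sun} are needed.

Section \ref{S:periods} defines the periods, and \S\,\ref{S:proof} deduces Theorem \ref{T:main} from the two relations above. These are proved in \S\,\ref{S:RS} and \S\,\ref{S:adjoint}, directly from the Rankin--Selberg integrals. From \cite{Chen} we take only definitions.

\subsection{Notation}

We write $\ii=\sqrt{-1}$, $\Gamma_\R(z)=\pi^{-z/2}\Gamma(z/2)$ and $\Gamma_\C(z)=2(2\pi)^{-z}\Gamma(z)$. The discriminant of $\F$ is $D_\F$. At a finite place, $\oo_v$ is the ring of integers and $q_v$ is the order of the residue field. The letter $S$ denotes a finite set of places containing the real places and those at which $\F$, $\itPi$ or a character under consideration ramifies.

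Let $\psi=\bigotimes_v\psi_v$ be the character of $\F\backslash\A$ with $\psi_v(x)=e^{2\pi\ii x}$ at each real place. It defines the usual generic character of the upper triangular unipotent group $N_n\subset\GL_n$. Global Whittaker functions are taken with $\vol(N_n(\F)\backslash N_n(\A))=1$. A newform is normalized if its Whittaker function equals $e^{-2\pi d}$ at $\diag(d_\F^{-1},1)$, where the finite idele $d_\F$ generates the different. The matrix units are $E_{jk}$, and
\[
n(x)=\sm{1}{x}{0}{1},\qquad w_0=\sm{0}{-1}{1}{0},\qquad \iota(g)=\sm{g}{0}{0}{1},\qquad \epsilon=\diag(-1,1,-1).
\]

\subsection{Measures}\label{SS:measures}

On $\F_v$ we use Lebesgue measure or the measure with $\vol(\oo_v)=1$, so that $\F\backslash\A$ has volume $|D_\F|^{1/2}$. The measure $dg$ on $\GL_2(\F_v)$ gives $\GL_2(\oo_v)$ volume $1$ for finite $v$. For real $v$ it is
\[
dg=|a_1|^{-1}\,dx\,d^\times a_1\,d^\times a_2\,dk,\qquad g=n(x)\,\diag(a_1a_2,a_2)\,k,\quad a_1\in\R^\times,\ a_2>0,\ k\in\SO(2),
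\]
with $d^\times a=da/|a|$ and $\vol(\SO(2))=1$. Tamagawa measures are written $dg^{\rm Tam}$.

\subsection{Gauss sums and Galois conjugation}\label{SS:Gauss}

For $\sigma\in{\rm Aut}(\C)$, define $u_\sigma\in\widehat{\Z}^\times$ by $\sigma(\psi(x))=\psi(u_\sigma x)$ on finite adeles. For an algebraic Hecke character $\chi$, put $G(\chi)=|D_\F|^{-1/2}\prod_{v\nmid\infty}\varepsilon(0,\chi_v,\psi_v)$. Then
\begin{equation}\label{E:Gauss}
\sigma(G(\chi))={}^\sigma\!\chi(u_\sigma)\,G({}^\sigma\!\chi).
\end{equation}
Let $\mathcal{X}$ be the infinite group of Hecke characters $\chi$ with $\chi^2=1$ that are trivial at all real places. The theorem of Siegel and Klingen (see \cite[Proposition 3.1]{Shi}) gives
\begin{equation}\label{E:Siegel}
L^S(2,\chi)\in|D_\F|^{1/2}\,\pi^{2d}\,G(\chi)\cdot\Q^\times\qquad(\chi\in\mathcal{X}).
\end{equation}

Suppose that a quantity $A$ is built from $\itPi$, and possibly from a Whittaker function $W$ of $\itSigma_f$. Let $A^\sigma$ be the quantity built in the same way from ${}^\sigma\!\itPi$ and the conjugate $t_\sigma W$ defined in \S\,\ref{SS:Whittaker}. For non-zero quantities we write
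\[
A\sim B\quad\text{if}\quad\sigma(A/B)=A^\sigma/B^\sigma\ \text{ for all }\sigma\in{\rm Aut}(\C).
\]
Conjugation permutes the $\kappa_v$ and preserves levels. The rational constants that we discard are therefore the same for all conjugates.

At a finite place, the Langlands parameter of ${}^\sigma\!\itPi_v$ is the $\sigma$-conjugate of that of $\itPi_v$, up to a twist of order at most two \cite[\S\,7]{Hen}. Even symmetric powers do not see this twist. So the formation of $\itSigma$ commutes with $\sigma$, and so do the Euler factors of $L_4(z)$ and $L(z,\itSigma\otimes\chi)$, $\chi\in\mathcal{X}$, as rational functions of $q_v^{-z}$. We have
\begin{equation}\label{E:factor}
L(z,\itSigma\times\itSigma)=L_4(z)\,L(z,\itSigma)\,\zeta_\F(z).
\end{equation}
At $z=1$ the left side has a simple pole, while its Euler factors are finite \cite{JS81}. Also $L(1,\itSigma\otimes\chi)$ is finite and non-zero \cite{JS76}. Hence $L_4(1)$ is finite and non-zero, $L_4^S(1)\sim L_4(1)$, and $L^S(1,\itSigma)\sim L(1,\itSigma)$. Finally, for $\chi\in\mathcal{X}$ the archimedean factors of $\itSigma\otimes\chi$ are $\Gamma_\R(z+1)\Gamma_\C(z+\kappa_v-1)$. They are finite at $z=0$ and $z=1$, so the functional equation gives $L(0,\itSigma\otimes\chi)\neq0$.

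\section{Whittaker periods for $\GL_3$}\label{S:periods}

When a single real place $v$ is under discussion, we write $\kappa=\kappa_v$ and $\ell=2\kappa-1$.

\subsection{Irreducible algebraic representations}

Let $\mathcal{N}$ be the cone of column vectors $\xi\in\C^3$ with $\xi\cdot\xi=0$. The irreducible representation $V_\ell$ of $\SO(3)$ of dimension $2\ell+1$ consists of the homogeneous polynomial functions of degree $\ell$ on $\mathcal{N}$, with $(kP)(\xi)=P(k^{-1}\xi)$. For a finite-dimensional representation $U$, an element of $(V_\ell\otimes U)^{\SO(3)}$ is thus an equivariant polynomial map $\mathcal{N}\to U$ of degree $\ell$. Since $\SO(3,\C)$ is transitive on $\mathcal{N}\smallsetminus\{0\}$, such a map is determined by its value at
\[
\nu={}^t(1,\ii,0).
\]

Let $M_v\subset\mathfrak{sl}_3^{\otimes(\kappa-2)}$ be the representation of $\GL_3$ generated by $E_{13}^{\otimes(\kappa-2)}$. It is irreducible of highest weight $(\kappa-2,0,2-\kappa)$ and is defined over $\Q$. For $\xi\in\mathcal{N}$ it contains $m(\xi)=(\xi\,{}^t\xi)^{\otimes(\kappa-2)}$, because $\xi\,{}^t\xi$ is nilpotent of rank at most one. The trace form induces an invariant pairing on $M_v$, and the $(3,3)$-entry induces an $\iota(\GL_2)$-invariant functional $\lambda$. Both are defined over $\Q$, and
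\[
\langle m(\xi),m(\xi')\rangle=(\xi\cdot\xi')^{2\kappa-4},\qquad\lambda(m(\xi))=\xi_3^{2\kappa-4}.
\]

Identify $\pp=\mathfrak{gl}_3(\C)/(\C+\mathfrak{so}_3(\C))$ with the traceless symmetric matrices. The formulas
\begin{equation}\label{E:Omega}
\Omega^b(\xi)(X,Y)=\det(\xi,X\xi,Y\xi)\,m(\xi),\qquad
\Omega^t(\xi)(X,Y,Z)=\det(X\xi,Y\xi,Z\xi)\,m(\xi)
\end{equation}
define $\SO(3)$-invariant elements of $V_\ell\otimes\bigwedge^2\pp^*\otimes M_v$ and $V_\ell\otimes\bigwedge^3\pp^*\otimes M_v$, with rational coefficients.

\subsection{Rational structures via the cuspidal cohomology}

Put $K_\infty=(\R_+\SO(3))^d$. For a neat level $K_f$, the manifold
\[
\mathcal{S}=\GL_3(\F)\backslash\GL_3(\A)/K_\infty K_f
\]
has dimension $5d$, and $M=\bigotimes_{v\mid\infty}M_v$ defines a local system $\mathcal{M}$ on it. An automorphism $\sigma$ of $\C$ acts on coefficients and permutes the factors of $M$. This gives $\sigma$-linear maps $T_\sigma$ from the cohomology of $\mathcal{M}$, with or without compact supports, to that of the local system of ${}^\sigma\!\itSigma$. They are compatible with pull-backs, cup products, integration, and the tensor products over $v$ of $\langle\ ,\ \rangle$ and of $\lambda$.

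We use the following standard facts (\cite{Bor}, \cite[\S\,3.5]{Clo}; see also \cite[\S\,3]{BR}). For $j=2d$ and $j=3d$, the space
\[
\Big(\itSigma^{K_f}\otimes{\textstyle\bigwedge^j}(\pp^d)^*\otimes M\Big)^{K_\infty}
\]
is a single copy of $\itSigma_f^{K_f}$, and it consists of closed, rapidly decreasing forms. It maps isomorphically onto the $\itSigma_f$-isotypic parts of $H_c^j(\mathcal{S},\mathcal{M})$ and of $H^j(\mathcal{S},\mathcal{M})$. The map $T_\sigma$ carries these parts to the corresponding parts for ${}^\sigma\!\itSigma$.

\subsection{Rational structures via the Whittaker model}\label{SS:Whittaker}

Write $a=\diag(a_1a_2,a_2,1)$ with $a_1,a_2>0$. The archimedean Whittaker functions are normalized by the following formula \cite[Theorem 5.9]{Miy}.

\begin{thm}[Miyazaki]
There is an $\SO(3)$-equivariant map $P\mapsto W_P$ from $V_\ell$ to the $\psi_v$-Whittaker model of $\itSigma_v$ such that, for $P=\xi_1^{j_1}\xi_2^{j_2}\xi_3^{j_3}$,
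\[
W_P(a)=\frac{\ii^{j_1-j_3}}{(2\pi\ii)^2}\iint a_1^{1-z_1}a_2^{1-z_2}\,\Gamma_\C(z_1+\kappa-1)\Gamma_\C(z_2+\kappa-1)\frac{\Gamma_\R(z_1+j_1)\Gamma_\R(z_2+j_3)}{\Gamma_\R(z_1+z_2+j_1+j_3)}\,dz_1\,dz_2 ,
\]
the integrals being over vertical lines in the right half-plane.
\end{thm}

For $0<\theta<\pi/2$, put $c=\cos\theta$, $s=\sin\theta$ and
\[
\xi(\theta)={}^t(\ii c,\,1,\,-\ii s)\in\mathcal{N},\qquad K(a,\theta)=\Big(\frac{a_1a_2}{cs}\Big)^{\kappa}e^{-2\pi(a_1/c+a_2/s)}.
\]

\begin{lemma}\label{L:arc}
For every $P\in V_\ell$,
\[
W_P(a)=8\int_0^{\pi/2}P(\xi(\theta))\,K(a,\theta)\,d\theta,\qquad
W_P(\epsilon a)=8\int_0^{\pi/2}P\big(\overline{\xi(\theta)}\big)\,K(a,\theta)\,d\theta .
\]
\end{lemma}

\begin{proof}
For a monomial $P$, the quotient of $\Gamma_\R$-factors is the beta integral $2\int_0^{\pi/2}c^{z_1+j_1-1}s^{z_2+j_3-1}d\theta$. The resulting triple integral converges absolutely. Now apply
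\[
\frac{1}{2\pi\ii}\int\Gamma_\C(z+\kappa-1)\,y^{1-z}\,dz=2y^\kappa e^{-2\pi y}
\]
with $y=a_1/c$ and $y=a_2/s$. The second formula follows from $W_P(\epsilon a)=W_{\epsilon P}(a)$ and $\epsilon\,\xi(\theta)=\overline{\xi(\theta)}$.
\end{proof}

For $\bullet\in\{b,t\}$, let $[\itSigma_v]_\bullet$ be the image of $\Omega^\bullet$ under $P\mapsto W_P$. Fix an order of the real places. Given $W$ in the Whittaker model of $\itSigma_f$, let $\Theta^\bullet(W)$ be the cuspidal form on $\mathcal{S}$, of degree $2d$ or $3d$, whose Whittaker function is $\bigotimes_v[\itSigma_v]_\bullet\otimes W$. Put
\[
\delta_\sigma=\diag(u_\sigma^2,u_\sigma),\qquad t_\sigma W(g)=\sigma\big(W(\iota(\delta_\sigma)^{-1}g)\big).
\]
Then $t_\sigma$ is a $\sigma$-linear equivariant map onto the Whittaker model of ${}^\sigma\!\itSigma_f$. It acts place by place and preserves the normalized spherical vectors outside $S$. The Whittaker periods attached to our generators \cite[\S\,3]{RSh} are non-zero numbers $q^\bullet=q^\bullet(\itSigma)$, chosen for all conjugates of $\itSigma$ so that
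\begin{equation}\label{E:period}
T_\sigma\left(\frac{\Theta^\bullet(W)}{q^\bullet(\itSigma)}\right)=\frac{\Theta^\bullet(t_\sigma W)}{q^\bullet({}^\sigma\!\itSigma)}\qquad\text{for all $W$ and $\sigma$}.
\end{equation}
This determines them up to $\sim$.

\subsection{The top degree period of the Gelbart--Jacquet lift}\label{SS:twist}

At a real place $\omega_v(x)=x^\ww$. So $\Sym^2\itPi_v=\itSigma_v\otimes\det^\ww$, and its coefficient module is $M_v\otimes\det^{-\ww}$. The period $p^t(\Sym^2\itPi)$ of \cite{Chen} is defined as in (\ref{E:period}), using the generator
\begin{equation}\label{E:Chen}
\sum_{j=-\ell}^{\ell}\frac{\ii^{1+\ww}}{(\ell+j)!}\,\big(W_{P_{\ell,j}}\cdot{\det}^\ww\big)\otimes E_-^{\ell+j}\Big(X_0^*\wedge X_{-1}^*\wedge X_{-2}^*\otimes h\cdot E_{13}^{\otimes(\kappa-2)}\Big).
\end{equation}
Here
\[
P_{\ell,j}=({\rm sgn}(j)\xi_1+\ii\xi_2)^{|j|}\xi_3^{\ell-|j|},\qquad E_-=E_{13}-E_{31}-\ii(E_{23}-E_{32}),
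\]
the matrix $h$ has columns $\nu$, $e_3={}^t(0,0,1)$, $\bar\nu$, and $(X_j^*)$ is dual to the basis $(X_j)_{|j|\leq2}$ of $\pp$ with ${}^t\xi X_j\xi=\ii P_{2,j}(\xi)$ on $\mathcal{N}$. The sum is $\SO(3)$-invariant: it has weight zero, and $E_-$ kills it because $E_-P_{\ell,j}=-(\ell+j)P_{\ell,j-1}$.

\begin{lemma}\label{L:twist}
We have $p^t(\Sym^2\itPi)\sim\ii^d\,G(\omega)^3\,q^t$.
\end{lemma}

\begin{proof}
We have $\det h=2\ii$ and $hE_{13}h^{-1}=\frac12\nu\,{}^t\nu$. Moreover
\[
X_2\nu=X_1\nu=0,\qquad X_0\nu=-\tfrac{\ii}{3}\nu,\qquad X_{-1}\nu=-\ii e_3,\qquad X_{-2}\nu=2\ii\bar\nu ,
\]
and hence
\begin{equation}\label{E:value}
\Omega^t(\nu)=\tfrac43\,X_0^*\wedge X_{-1}^*\wedge X_{-2}^*\otimes m(\nu).
\end{equation}
Regard (\ref{E:Chen}) as a map on $\mathcal{N}$ and evaluate it at $\nu$. Only $j=-\ell$ contributes, and we get
\[
\ii^{1+\ww}(-2)^\ell(2\ii)^{-\ww}2^{2-\kappa}\,X_0^*\wedge X_{-1}^*\wedge X_{-2}^*\otimes m(\nu).
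\]
So (\ref{E:Chen}) is a non-zero rational multiple of $\ii\,[\itSigma_v]_t\cdot\det^\ww$.

By (\ref{E:Gauss}) and $\det\delta_\sigma=u_\sigma^3$, the map $W\mapsto\widetilde W=G(\omega)^3(\omega\circ\det)W$ commutes with $t_\sigma$. The class that (\ref{E:Chen}) attaches to $\widetilde W$ is a fixed rational multiple of $\ii^dG(\omega)^3(\omega\circ\det)\cup\Theta^t(W)$. As a $0$-form with coefficients in $\bigotimes_v\det^{-\ww}$, the function $\omega\circ\det$ is the locally constant section $g\mapsto\omega(\det g_f)$. The map $T_\sigma$ sends it to the analogous section for ${}^\sigma\!\omega$. The lemma now follows from (\ref{E:period}). (This paragraph is the twisting argument of \cite{RSh}.)
\end{proof}

\begin{rmk}\label{R:sign}
The factor $\ii^d$ in Theorem \ref{T:main} can be checked without the rest of the paper. Lemma \ref{L:arc} and the Iwasawa decomposition give $\overline{W_P(\epsilon g)}=W_P(g)$ for real $P$, and $\Omega^t$ has real coefficients. Let $\sigma$ be complex conjugation, so that $\iota(\delta_\sigma)=-\epsilon$ and ${}^\sigma\!\itSigma=\itSigma$. Then $T_\sigma\Theta^t(W)=\Theta^t(t_\sigma W)$, so $q^t$ is real. If $\omega=1$, it follows that $p^t(\Sym^2\itPi)\in\ii^d\,\R^\times$, whereas $L_4(1)$, $\Vert f_\itPi\Vert$ and $\Q(\itPi)$ are real. So the factor cannot be omitted when $d$ is odd.

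In \cite{Chen} it is lost in the proof of Theorem 4.11. The two identities there for $(\ii x+y)^{\kappa-2}$ and $(x+\ii y)^{\kappa-2}$ contain one power too many of $\det\sm{1}{1}{\ii}{-\ii}=-2\ii$. For $\kappa=2$ and $m=\ww(\itPi)=0$ they read $1=-2\ii$.
\end{rmk}

\section{Proof of the main result}\label{S:proof}

We first put the classical formula for the Petersson norm into the form we need.

\begin{lemma}\label{L:Petersson}
We have $L(0,\itSigma)\sim|D_\F|^{1/2}\,\pi^{\kk}\,\Vert f_\itPi\Vert$.
\end{lemma}

\begin{proof}
Apply the inner product formula of Jacquet and Shalika, recalled in Theorem \ref{T:JS}, with $n=2$. At a real place the local integral is $\int_0^\infty y^\kappa e^{-4\pi y}\,d^\times y\in\pi^{-\kappa}\Q^\times$. At a finite $v\in S$ it is a rational multiple of $\sum_{j\geq0}b_j(\itPi_v)b_j(\itPi_v^\vee)$, where $\sum_jb_j(\itPi_v)q_v^{-jz}=L(z+\frac12,\itPi_v)$. This sum is $L(1,\itSigma_v)\zeta_v(1)/\zeta_v(2)$ if $\itPi_v$ is unramified, and is $1$, $\zeta_v(1)$ or $\zeta_v(2)$ otherwise. Using (\ref{E:Siegel}) for $\chi=1$, we obtain
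\[
L(1,\itSigma)\sim\pi^{2d+\kk}\Vert f_\itPi\Vert .
\]

At a real place $L(1,\itSigma_v)/L(0,\itSigma_v)\in\pi^{-2}\Q^\times$, and the root number is $(-1)^\kappa$. At a finite place, the factor $\varepsilon(0,\itSigma_v,\psi_v)$ formed with $\vol(\oo_v)=1$ is Galois equivariant in the pair $(\itSigma_v,\psi_v)$ \cite[\S\,5]{Del}. It is unchanged when $\psi_v$ is replaced by $\sigma\circ\psi_v$, as the central character is trivial. Passing to self-dual measures multiplies the product of these factors by $|D_\F|^{-3/2}$. The functional equation therefore gives $L(0,\itSigma)\sim|D_\F|^{1/2}\pi^{-2d}L(1,\itSigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Theorems \ref{T:bottom} and \ref{T:adjoint} below state that
\[
q^b\sim\pi^{-2\kk}L(1,\itSigma)L(0,\itSigma),\qquad q^tq^b\sim|D_\F|^{1/2}\pi^{-4\kk}L_4(1)L(1,\itSigma).
\]
Divide the second relation by the first, and apply Lemmas \ref{L:Petersson} and \ref{L:twist}:
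\[
L_4(1)\sim|D_\F|^{-1/2}\pi^{2\kk}L(0,\itSigma)\,q^t\sim\pi^{3\kk}\Vert f_\itPi\Vert\,q^t\sim\ii^d\,\pi^{3\kk}\,G(\omega)^{-3}\,\Vert f_\itPi\Vert\,p^t(\Sym^2\itPi).
\]
This is the asserted equivariance. Applying it to the $\sigma$ that fix $\Q(\itPi)$ gives $\mathcal{L}(\itPi)\in\Q(\itPi)$.
\end{proof}

\section{Algebraicity of the Rankin--Selberg integrals for $\GL_3\times\GL_2$}\label{S:RS}

Fix two distinct characters $\chi_1,\chi_2\in\mathcal{X}$.

\subsection{Eisenstein classes of weight two}

Let $\phi=\prod_v\phi_v$ be a smooth function on $\GL_2(\A)$ with
\[
\phi\left(\sm{y_1}{x}{0}{y_2}g\right)=\chi_1(y_1)\chi_2(y_2)\,|y_1/y_2|\,\phi(g).
\]
At real places take $\phi_v(g)=|\det g|\,(g_{22}-\ii g_{21})^{-2}$. At finite places take $\phi_v$ to be $\Q$-valued, and equal to $1$ on $\GL_2(\oo_v)$ if $v\notin S$. Put
\[
W_v'(g)=\int_{\F_v}\phi_v(w_0n(x)g)\,\psi_v(x)\,dx .
\]
For $v\notin S$ we have $W_v'(1)=L(2,\chi_{1,v}\chi_{2,v})^{-1}$. For real $v$, the residue theorem gives
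\begin{equation}\label{E:W'}
W_v'(\diag(y,1))=\int_\R\frac{|y|\,e^{2\pi\ii x}}{(x-\ii y)^2}\,dx=\begin{cases}-4\pi^2\,y\,e^{-2\pi y}&y>0,\\0&y<0.\end{cases}
\end{equation}

Let $E$ be the Eisenstein series of $\phi$, defined by Hecke's method: replace $|y_1/y_2|$ by $|y_1/y_2|^{1+z}$ and continue to $z=0$. The intertwining part of the constant term vanishes at $z=0$. Indeed, $L^S(1,\chi_1\chi_2)$ is finite because $\chi_1\neq\chi_2$, the local integrals converge, and $\int_\R(x-\ii)^{-2}dx=0$. Thus
\begin{equation}\label{E:Fourier}
E(g)=\phi(g)+|D_\F|^{-1/2}\sum_{\alpha\in\F^\times}\prod_vW_v'(\diag(\alpha,1)g_v).
\end{equation}

For a sufficiently small level $U$, put
\[
Y=\GL_2(\F)\backslash\GL_2(\A)/(\R_+\SO(2))^dU,
\]
with local coordinates $\tau_v=g_v\cdot\ii\in\C\smallsetminus\R$. Let $\vartheta$ be the left-invariant $1$-form on $\GL_2(\R)$ that equals $d\bar\tau$ at the identity. Then
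\[
\vartheta(E_{12})=1,\qquad\vartheta(E_{11})=-\ii,\qquad\vartheta({\bf 1}_2)=0,\qquad\phi_v\,\vartheta_v={\rm sgn}({\rm Im}\,\tau_v)\,d\bar\tau_v .
\]
So $\eta=|D_\F|^{1/2}E\cdot\bigwedge_v\vartheta_v$ is a $d$-form of moderate growth on $Y$. By (\ref{E:W'}) and (\ref{E:Fourier}) it is antiholomorphic, hence closed. The next lemma is a special case of Harder's rationality theorem \cite{Har}. We include the Manin--Drinfeld argument in order to fix the constant.

\begin{lemma}\label{L:Eis}
The class $[\eta]$ lies in $H^d(Y,\Q)$.
\end{lemma}

\begin{proof}
Each boundary component of $Y$ is a bundle over a $(d-1)$-torus with fibre $\R^d/\Lambda$, for a lattice $\Lambda\subset\F$. For $0<j<d$, the monodromy acts on $H^j$ of the fibre through non-trivial characters of a group of units. Hence $H^d$ of the component injects into $H^d$ of the fibre. By (\ref{E:Fourier}), the integral of $\eta$ over a fibre is $\pm|D_\F|^{1/2}\vol(\R^d/\Lambda)$ times a value of $\prod_{v\nmid\infty}\phi_v$, which is rational. So for each $\sigma$ the class $\sigma[\eta]-[\eta]$ vanishes on the boundary, that is, it is interior.

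For almost all $v$, the standard Hecke operator multiplies $[\eta]$ by the integer $t_v=\chi_1(\varpi_v)+q_v\chi_2(\varpi_v)$, where $\varpi_v$ is a uniformizer. The same is then true of $\sigma[\eta]-[\eta]$. Every system of Hecke eigenvalues in interior cohomology comes from a unitary cuspidal or one-dimensional representation \cite[\S\,3]{Har}. In the first case $|t_v|<q_v+1$ for almost all $v$, and in the second $|t_v|=q_v+1$ for almost all $v$. But here each of $|t_v|=q_v+1$ and $|t_v|=q_v-1$ occurs infinitely often. Hence $\sigma[\eta]=[\eta]$.
\end{proof}

\subsection{The local integrals}

For $W_v$ in the Whittaker model of $\itSigma_v$, put
\[
Z_v(z)=\int_{N_2(\F_v)\backslash\GL_2(\F_v)}W_v(\iota(g))\,W_v'(g)\,|\det g|^z\,dg .
\]
At a real place we take $W_v=W_Q$, where $Q(\xi)$ is the value of the $3$-form $\iota^*\lambda(\Omega^b(\xi))\wedge\vartheta$ on the basis $(E_{12},E_{11},{\bf 1}_2)$ of $\mathfrak{gl}_2/\mathfrak{so}_2$. Modulo scalars, this basis maps to $\frac12(E_{12}+E_{21})$, $E_{11}$, $E_{11}+E_{22}$ in $\pp$. The determinant $\det(\xi,X\xi,Y\xi)$ ignores scalars. It equals $\xi_1\xi_2\xi_3$ on the last two of these matrices, and $\frac12(\xi_2^2-\xi_1^2)\xi_3$ on the first and last. Therefore
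\[
Q(\xi)=\Big(\xi_1\xi_2\xi_3+\tfrac{\ii}{2}(\xi_2^2-\xi_1^2)\xi_3\Big)\xi_3^{2\kappa-4}=\tfrac{\ii}{2}\,(\xi_2-\ii\xi_1)^2\,\xi_3^{2\kappa-3}.
\]

\begin{lemma}\label{L:RS infinite}
For real $v$, the integral $Z_v(z)$ converges absolutely for ${\rm Re}(z)\geq0$, and $Z_v(0)\in\pi^{2-2\kappa}\,\Q^\times$.
\end{lemma}

\begin{proof}
The integrand is right $\SO(2)$-invariant, and $Q(\xi(\theta))=\frac12(-1)^\kappa(1+c)^2s^{2\kappa-3}$. Moreover
\[
\int_0^\infty\!\!\int_0^\infty K(a,\theta)\,e^{-2\pi a_1}\,d^\times a_1\,d^\times a_2=\frac{\Gamma(\kappa)^2}{(2\pi)^{2\kappa}(1+c)^\kappa}.
\]
By Lemma \ref{L:arc}, (\ref{E:W'}) and $s^2=(1-c)(1+c)$, we get
\[
Z_v(0)=(-1)^{\kappa+1}\frac{4\,\Gamma(\kappa)^2}{(2\pi)^{2\kappa-2}}\int_0^{\pi/2}(1-c)^{\kappa-2}s\,d\theta=(-1)^{\kappa+1}\frac{4\,\Gamma(\kappa)\Gamma(\kappa-1)}{(2\pi)^{2\kappa-2}}.
\]
The integrand has constant sign, and inserting $(a_1a_2^2)^z$ with ${\rm Re}(z)\geq0$ does not affect convergence.
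\end{proof}

At a finite place put
\[
R_v(z)=\frac{Z_v(z)}{L(z+1,\itSigma_v\otimes\chi_{1,v})\,L(z,\itSigma_v\otimes\chi_{2,v})}.
\]
The function $\phi_v$ lies in the representation induced from $\chi_{1,v}|\ |^{1/2}\otimes\chi_{2,v}|\ |^{-1/2}$, which is of Langlands type. By \cite[(2.7), (9.4)]{JPSS}, the $R_v$ lie in $\C[q_v^{z},q_v^{-z}]$ and span this ring as $W_v$ and $\phi_v$ vary. The $\Q$-valued $\phi_v$ suffice, since they span the induced representation. For $v\notin S$ we take $W_v$ spherical with $W_v(1)=1$; the unramified computation then gives $R_v=W_v'(1)$.

\begin{lemma}\label{L:RS finite}
The $W_v$ and $\phi_v$ at the finite places of $S$ can be chosen so that $\prod_{v\in S,\,v\nmid\infty}R_v(0)\sim G(\chi_1)$.
\end{lemma}

\begin{proof}
Choose them with $R_v(0)\neq0$. The integral $W_v'(g)$ reduces to a finite sum, and $\phi_v$ is $\Q$-valued. From $w_0n(x)\delta_\sigma=\diag(u_\sigma,u_\sigma^2)\,w_0n(u_\sigma^{-1}x)$ and the definition of $t_\sigma$ we get
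\[
\sigma(W_v'(g))=\chi_{1,v}(u_\sigma)\,W_v'(\delta_\sigma g),\qquad\sigma(W_v(\iota(g)))=t_\sigma W_v(\iota(\delta_\sigma g)).
\]
On a set where $|\det g|$ is constant, $W_v\circ\iota$ has compact support modulo $N_2(\F_v)$. So each coefficient of $Z_v$, as a series in $q_v^{-z}$, is a finite sum of values of $(W_v\circ\iota)W_v'$ with rational weights. The substitution $g\mapsto\delta_\sigma g$ preserves the measure and $|\det g|$, and the Euler factors are equivariant. Hence $\sigma(R_v(0))=\chi_{1,v}(u_\sigma)R_v(0)^\sigma$. Now use (\ref{E:Gauss}).
\end{proof}

\subsection{A period relation for the Gelbart--Jacquet lift}

\begin{thm}\label{T:bottom}
We have $q^b\sim\pi^{-2\kk}L(1,\itSigma)L(0,\itSigma)$.
\end{thm}

\begin{proof}
Let $W=\prod_{v\nmid\infty}W_v$ and $\phi$ be as in Lemma \ref{L:RS finite}, and choose the levels with $\iota(U)\subset K_f$. The manifold $\widetilde Y=\GL_2(\F)\backslash\GL_2(\A)/\SO(2)^dU$ has dimension $3d$ and is oriented by an invariant volume form. It projects to $Y$, and $\iota:\widetilde Y\to\mathcal{S}$ is proper (see \cite[\S\,2.5]{Rag}). Put
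\[
J=\int_{\widetilde Y}\lambda\big(\iota^*\Theta^b(W)\big)\wedge\eta .
\]
The first form decreases rapidly and the second has moderate growth, so $J$ is the value of the pairing $H_c^{2d}\times H^d\to\C$ on their classes \cite{Bor}. By (\ref{E:period}) and Lemma \ref{L:Eis}, we have $J\sim q^b$ provided $J\neq0$.

Let $\varphi\in\itSigma$ have Whittaker function $\prod_vW_v$, the product being over all places. By the definition of $Q$, the number $J$ is a non-zero rational multiple, depending only on $U$, of the value at $z=0$ of the entire function
\[
|D_\F|^{1/2}\int_{\GL_2(\F)\backslash\GL_2(\A)}\varphi(\iota(g))\,E(g)\,|\det g|^z\,dg .
\]
For large ${\rm Re}(z)$ we unfold with the Fourier expansion of $\varphi$. The volume of $\F\backslash\A$ cancels the factor $|D_\F|^{-1/2}$ in (\ref{E:Fourier}), and the function becomes
\[
|D_\F|^{1/2}\prod_vZ_v(z)=|D_\F|^{1/2}\,\frac{L(z+1,\itSigma\otimes\chi_1)\,L(z,\itSigma\otimes\chi_2)}{L^S(2,\chi_1\chi_2)}\prod_{v\mid\infty}Z_v(z)\prod_{v\in S,\,v\nmid\infty}R_v(z).
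\]
Every factor on the right is finite and non-zero at $z=0$. So $J\neq0$, and (\ref{E:Gauss}), (\ref{E:Siegel}) and Lemmas \ref{L:RS infinite} and \ref{L:RS finite} give
\begin{equation}\label{E:twisted}
q^b\sim G(\chi_2)\,\pi^{-2\kk}\,L(1,\itSigma\otimes\chi_1)\,L(0,\itSigma\otimes\chi_2).
\end{equation}

Finally, choose distinct non-trivial $\chi,\chi'\in\mathcal{X}$. Multiply the relations (\ref{E:twisted}) for $(\chi_1,\chi_2)=(1,\chi)$ and $(\chi',1)$, and divide by the one for $(\chi',\chi)$. The Gauss sums and the twisted $L$-values cancel, and the theorem follows.
\end{proof}

\section{Algebraicity of the adjoint $L$-value for $\GL_3$}\label{S:adjoint}

We recall the inner product formula of \cite[\S\,4]{JS81}. The version below is \cite[Proposition 3.1]{Zha}, rewritten with the additive measures of \S\,\ref{SS:measures}. On $\GL_{n-1}(\F_v)$ put $d'g=|\det g|^{1-n}\prod_{j,k}dg_{jk}$.

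\begin{thm}[Jacquet--Shalika]\label{T:JS}
Let $\itXi$ be a cuspidal automorphic representation of $\GL_n(\A)$, unramified outside $S$. Let $\varphi\in\itXi$ and $\varphi'\in\itXi^\vee$ have Whittaker functions $\prod_vW_v$ and $\prod_v\check W_v$ for $\psi$ and $\overline\psi$, normalized spherical outside $S$. Then
\[
\int_{\A^\times\GL_n(\F)\backslash\GL_n(\A)}\varphi\varphi'\,dg^{\rm Tam}
=\frac{n\,L^S(1,\itXi,{\rm Ad})}{|D_\F|^{n(n-1)/4}\prod_{j=2}^n\zeta_\F^S(j)}\prod_{v\in S}\int_{N_{n-1}(\F_v)\backslash\GL_{n-1}(\F_v)}(W_v\check W_v)(\iota(g))\,d'g,
\]
where $L^S(z,\itXi,{\rm Ad})=L^S(z,\itXi\times\itXi^\vee)/\zeta_\F^S(z)$.
\end{thm}

If a form in $\itSigma$ has $\psi$-Whittaker function $W(g)$, then its $\overline\psi$-Whittaker function is $W(\epsilon g)$. Accordingly, fix a rational generator $\mu$ of $\bigwedge^5\pp^*$, and for real $v$ define a function $B_v$ on $\GL_3(\R)$ by
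\[
[\itSigma_v]_t(g)\wedge[\itSigma_v]_b(\epsilon g)=B_v(g)\,\mu .
\]
Here and below, coefficients are contracted by $\langle\ ,\ \rangle$.

\begin{lemma}\label{L:norm}
We have $\displaystyle\int_{N_2(\R)\backslash\GL_2(\R)}B_v(\iota(g))\,dg\in\pi^{1-4\kappa}\,\Q^\times$.
\end{lemma}

\begin{proof}
The space $(V_\ell\otimes V_\ell)^{\SO(3)}$ is spanned by $(\xi\cdot\xi')^\ell$, and the maps (\ref{E:Omega}) have rational coefficients. So
\[
\Omega^t(\xi)\wedge\Omega^b(\xi')=C\,(\xi\cdot\xi')^\ell\,\mu\quad\text{with }C\in\Q .
\]
Evaluation at $(\nu,\bar\nu)$ shows that $C\neq0$, by (\ref{E:value}) and $\det(\bar\nu,X_1\bar\nu,X_2\bar\nu)=\det(\bar\nu,\ii e_3,2\ii\nu)\neq0$. With $c'=\cos\theta'$ and $s'=\sin\theta'$, Lemma \ref{L:arc} now gives
\[
B_v(a)=64\,C\int_0^{\pi/2}\!\!\int_0^{\pi/2}(1+cc'+ss')^{2\kappa-1}K(a,\theta)K(a,\theta')\,d\theta\,d\theta' .
\]
The function $B_v$ is right invariant under $\SO(3)$ and the centre, hence under $\iota({\rm O}(2))$. So we must integrate $2B_v(a)$ against $a_1^{-1}d^\times a_1\,d^\times a_2$ over $a_1,a_2>0$. Two gamma integrals turn this into
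\[
128\,C\,\frac{\Gamma(2\kappa-1)\Gamma(2\kappa)}{(2\pi)^{4\kappa-1}}\cdot T,\qquad
T=\iint\frac{(1+cc'+ss')^{2\kappa-1}(cc')^{\kappa-1}(ss')^{\kappa}}{(c+c')^{2\kappa-1}(s+s')^{2\kappa}}\,d\theta\,d\theta' .
\]

It remains to show that $T$ is rational. Use the identity $(c+c')(s+s')=(1+cc'+ss')(cs'+c's)$, and substitute $x=c/s$, $x'=c'/s'$. Since $s^{-2}=1+x^2$ and $d\theta=-s^2dx$, we find
\[
T=\int_0^\infty\!\!\int_0^\infty\frac{(xx')^{\kappa-1}}{(x+x')^{2\kappa-1}}\cdot\frac{(ss')^2}{s+s'}\,dx\,dx',\qquad\frac{(ss')^2}{s+s'}=\frac{s'-s}{x^2-x'^2}.
\]
Now put $x'=rx$. For fixed $r$,
\[
\int_0^\infty\frac{s'-s}{x^2}\,dx=\left[\frac{\sqrt{1+x^2}-\sqrt{1+r^2x^2}}{x}\right]_0^\infty=1-r .
\]
Therefore
\[
T=\int_0^\infty\frac{r^{\kappa-1}}{(1+r)^{2\kappa-1}}\cdot\frac{1-r}{1-r^2}\,dr=\int_0^\infty\frac{r^{\kappa-1}\,dr}{(1+r)^{2\kappa}}=\frac{\Gamma(\kappa)^2}{\Gamma(2\kappa)}.\qedhere
\]
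\end{proof}

\begin{thm}\label{T:adjoint}
We have $q^tq^b\sim|D_\F|^{1/2}\,\pi^{-4\kk}\,L_4(1)\,L(1,\itSigma)$.
\end{thm}

\begin{proof}
At a finite place, every smooth function on $\GL_2(\F_v)$ that transforms by $\psi_v$ under $N_2(\F_v)$ and has compact support modulo $N_2(\F_v)$ is of the form $W_v\circ\iota$, with $W_v$ in the Whittaker model of $\itSigma_v$ \cite{GK}. For finite $v\in S$, choose $W_v$ so that $W_v\circ\iota$ is supported on $N_2(\F_v)\GL_2(\oo_v)$ and equals $1$ on $\GL_2(\oo_v)$. Then $t_\sigma W_v$ has the same property, and the local integral of $W_v(g)W_v(\epsilon g)$ in Theorem \ref{T:JS} is a positive rational volume. For $v\notin S$ take the normalized spherical vector. Put $W=\prod_{v\nmid\infty}W_v$ and
\[
I=\int_{\mathcal{S}}\Theta^t(W)\wedge\Theta^b(W).
\]
This is the Poincar\'e pairing of the two classes. By (\ref{E:period}), we have $I\sim q^tq^b$ provided $I\neq0$.

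The Tamagawa measure on $\PGL_3(\A)$ is $|D_\F|^{-4}$ times the product of the local measures of a gauge form defined over $\Q$. These give $\PGL_3(\oo_v)$ a rational volume, equal to $\zeta_v(2)^{-1}\zeta_v(3)^{-1}$ for almost all $v$. For a rational invariant form, the volume of $\SO(3)$ lies in $\pi^2\Q^\times$. Consequently the Tamagawa integral of the coefficient of $\bigwedge_v\mu$ in $\Theta^t(W)\wedge\Theta^b(W)$ is a non-zero rational multiple of
\[
\pi^{2d}\,\zeta_\F^S(2)^{-1}\zeta_\F^S(3)^{-1}\cdot I .
\]
We compute the same integral by Theorem \ref{T:JS} with $n=3$, extended by bilinearity. The zeta values cancel. Since $d'g=2\pi\,dg$ on $\GL_2(\R)$, Lemma \ref{L:norm} shows that $I\neq0$ and
\[
\pi^{2d}\,I\sim|D_\F|^{-3/2}\,L^S(1,\itSigma,{\rm Ad})\prod_{v\mid\infty}\pi^{2-4\kappa_v}.
\]
Finally, $L^S(1,\itSigma,{\rm Ad})\sim L_4(1)L(1,\itSigma)$ by (\ref{E:factor}).
\end{proof}

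\end{document}
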